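\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{{\bf B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Rigidity and sharp stability of balls\\ for the Bogovskii constants of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gazzola, Grunau and Sperone proved that the Bogovskii constant of any order $m\ge0$ of a bounded Lipschitz domain of $\R^n$ is at least $n$, its value on balls. For $m=0$, Wheeler showed that balls are the only minimisers and that the deficit controls the square of the Fraenkel asymmetry. We prove uniqueness of the minimiser and stability with optimal exponents for every order, in every dimension, and with no assumption on the boundary. If $n\ge3$, the deficit controls the square of the Fraenkel asymmetry and the $n$-th power of the Hausdorff distance to a ball. If $n=2$, it controls the first power of both. None of these four exponents can be lowered.\par\noindent
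{\bf Mathematics Subject Classification:} 35F05, 35J58, 35B35, 49Q10.\par\noindent
{\bf Keywords and phrases:} Bogovskii constant, polyharmonic torsion function, quantitative stability, Friedrichs inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

If the divergence equation can be solved in a domain almost as cheaply as in a ball, how round must the domain be? To make the question precise, let $\Omega\subset\R^n$ ($n\ge2$) be a nonempty bounded open set and let $m\ge0$ be an integer. We endow $H^m_0(\Omega)$ with the scalar product $(u,v)_m\doteq\int\nabla^mu\cdot\nabla^mv$, where $\nabla^m$ is the full tensor of $m$-th derivatives, and we denote by $X_m(\Omega)$ the subspace of functions with zero mean. The {\bf $m$-th order Bogovskii constant}, introduced by Gazzola, Grunau \& Sperone \cite{GGS}, is
\[
C_B^{(m)}(\Omega)\doteq\sup_{\substack{f\in X_m(\Omega)\\ \|f\|_m=1}}\ \inf\Big\{\|v\|_{m+1}^2\,;\ v\in H^{m+1}_0(\Omega,\R^n),\ \nabla\cdot v=f\Big\}\in(0,\infty].
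\]
For $m=0$ it is the classical Bogovskii, or Babu\v{s}ka-Aziz, constant. With $\B$ the unit ball, it is proved in \cite[Theorems 2.5, 4.3, 4.6]{GGS} that all bounded Lipschitz domains satisfy
\begin{equation}\label{GGS}
C_B^{(m)}(\Omega)\ge n=C_B^{(m)}(\B).
\end{equation}
Our purpose is to find the sharp quantitative form of \eqref{GGS}. We compare the {\bf deficit} $\delta(\Omega)\doteq C^{(m)}_B(\Omega)-n$ with the Fraenkel and Hausdorff asymmetries
\[
\mathcal A(\Omega)\doteq\inf_{|B|=|\Omega|}\frac{|\Omega\triangle B|}{|\Omega|},\qquad
\mathcal D(\Omega)\doteq\inf_{B}\frac{d_H(\overline\Omega,\overline B)}{\operatorname{diam}\Omega},
\]
where $B$ ranges over balls. Theorem \ref{main} states that $\delta\ge c(\mathcal A^2+\mathcal D^n)$ if $n\ge3$ and $\delta\ge c(\mathcal A+\mathcal D)$ if $n=2$, with $c=c(n,m)>0$, and that all the exponents are optimal.

In Section \ref{sec:deficit} we show that a small deficit makes the polyharmonic torsion function an approximate solution of an overdetermined problem. This function hardly sees the thin parts of $\Omega$, so we use the divergence equation a second time to control them. Section \ref{sec:small} is the core of the paper. There we compare the torsion function with that of a ball at all scales near the sphere, and we bound the largest scale at which the comparison fails (Proposition \ref{badsize}). This gives all the inequalities, except that a logarithm is lost in the planar Hausdorff estimate. The logarithm is removed in Section \ref{sec:plane}. The examples showing optimality are in Section \ref{sec:sharp}.

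\par\medskip\noindent
\textbf{Earlier work and bibliographical notes.}

For the history of the identity $C^{(0)}_B(\B)=n$ we refer to \cite{GGS}, where Open Problem 2 asks whether balls are the only minimisers of $C_B^{(0)}$. Wheeler \cite{W} answered this affirmatively and proved that
\begin{equation}\label{Wh}
C_B^{(0)}(\Omega)-n\ge\frac{n+2}{2n}\,\mathcal A(\Omega)^2
\end{equation}
for Lipschitz domains. His note is the closest earlier work, and our Lemma \ref{defect} extends his moment-torsion identity to higher order. He obtains \eqref{Wh} from the Saint-Venant inequality and a comparison of moments of inertia, whereas we use no rearrangement. Thus the Fraenkel estimate of Theorem \ref{main} is already known, with an explicit constant, when $m=0$ and $n\ge3$. To our knowledge the other estimates and the optimality of the exponents for $n\ge3$ are new, and for $m\ge1$ even the uniqueness of the minimiser was not known. Still for $m=0$, Ando, Kang, Miyanishi \& Putinar \cite[Chapter 10]{AKMP} determine the constant of ellipsoids and study rigidity through linear pressures.

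In the plane, Horgan \& Payne \cite{HP} related $C_B^{(0)}$ to the Friedrichs inequality for conjugate harmonic functions, and Costabel \& Dauge \cite{CD} removed all regularity assumptions. Lemma \ref{fried} is their argument, written for arbitrary $m$. The iteration in Section \ref{sec:thin} is of De Giorgi type, and the blow-up and chaining arguments of Section \ref{sec:small} follow familiar patterns of regularity theory. The Piola transform was used to compare constants of nearby domains in \cite{BCDG}.

\section{The deficit of the Bogovskii constant}\label{sec:deficit}

\subsection{Preliminaries and main statement}

Throughout, $k\doteq m+1$ and $\nu\doteq m+n/2$. The letters $c,C$ denote positive constants depending only on $n$ and $m$. We write $\Sp=\partial\B$ and $B_r=B_r(0)$. Functions in $H^j_0(\Omega)$ are extended by zero.

\begin{theorem}\label{main}
Let $n\ge2$ and $m\ge0$. There exists $c=c(n,m)>0$ such that every nonempty bounded open set $\Omega\subset\R^n$ satisfies
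\begin{equation}\label{stab}
C_B^{(m)}(\Omega)\ge n+c\begin{cases}\mathcal A(\Omega)^2+\mathcal D(\Omega)^n&\text{if }n\ge3,\\ \mathcal A(\Omega)+\mathcal D(\Omega)&\text{if }n=2.\end{cases}
\end{equation}
None of the four exponents can be lowered, even among smooth domains.

Moreover, $C_B^{(m)}(\Omega)=n$ if and only if $\Omega$ is contained in a ball $B$ with $H^{m+1}_0(\Omega)=H^{m+1}_0(B)$. In particular, balls are the only minimisers among Lipschitz domains.
\end{theorem}

All terms in \eqref{stab} are invariant under similarities. Since $\mathcal A\le2$ and $\mathcal D\le1$, we may assume that $\delta=\delta(\Omega)$ is smaller than any prescribed positive constant; in particular, $\delta\le1$. By weak compactness the inner infimum defining $C_B^{(m)}$ is attained, so that
\begin{equation}\label{solve}
\forall f\in X_m(\Omega)\quad\exists v\in H^k_0(\Omega,\R^n):\qquad\nabla\cdot v=f,\quad\|v\|_k^2\le(n+\delta)\|f\|_m^2 .
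\end{equation}

\subsection{An approximate overdetermined problem}

Define the torsion function $w\in H^k_0(\Omega)$ and the functions $p_1,\dots,p_n\in X_m(\Omega)$ by
\[
(w,\phi)_k=\int\phi\quad\forall\phi\in H^k_0(\Omega),\qquad (p_i,f)_m=-\int x_if\quad\forall f\in X_m(\Omega).
\]
Put $T\doteq\int w=\|w\|_k^2$ and $e\doteq\nabla w-p/n\in H^m_0(\Omega,\R^n)$.

\begin{lemma}\label{defect}
We have $\|p_i\|_m^2\le(n+\delta)T$ and $\|e\|_m^2\le\delta T/n$. In particular, $\delta\ge0$.
\end{lemma}
\begin{proof}
Apply \eqref{solve} to $p_i$. Then $\|p_i\|_m^2=\int v_i=(w,v_i)_k\le\sqrt{(n+\delta)T}\,\|p_i\|_m$. Since $(p_i,\partial_iw)_m=T$ for each $i$, we get $\|e\|_m^2=T-2T+\|p\|_m^2/n^2\le\delta T/n$.
\end{proof}

In the plane the bound on $e$ improves. We identify $\R^2$ with $\C$, so that $x,p,e$ become complex-valued. We use Hermitian scalar products and the Wirtinger derivatives $\partial,\db$. Let $\mathcal H$ be the set of all $a\in X_m(\Omega,\C)$ which are orthogonal to $\partial H^k_0(\Omega,\C)$. Its complex conjugate $\overline{\mathcal H}$ consists of the elements of $X_m(\Omega,\C)$ orthogonal to $\db H^k_0(\Omega,\C)$.

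\begin{lemma}\label{fried}
Let $n=2$. Then $|(a,b)_m|\le\frac\delta2\|a\|_m\|b\|_m$ for all $a\in\mathcal H$ and $b\in\overline{\mathcal H}$. Moreover, $p\in\mathcal H$, $e\in\overline{\mathcal H}$ and $\|e\|_m\le\frac\delta4\|p\|_m$.
\end{lemma}
\begin{proof}
Let $a=a_1+ia_2\in\mathcal H$ and apply \eqref{solve} to $a_1$. We have $2\partial v=a_1+i\operatorname{curl}v$ and $\|\operatorname{curl}v\|_m^2=\|v\|_k^2-\|a_1\|_m^2\le(1+\delta)\|a_1\|_m^2$. From $\operatorname{Re}(a,\partial v)_m=0$ we deduce $\|a_1\|_m^2\le(1+\delta)\|a_2\|_m^2$, whence
\[
\operatorname{Re}(a,\bar a)_m=\|a_1\|_m^2-\|a_2\|_m^2\le\tfrac\delta2\|a\|_m^2.
\]
Multiplying $a$ by a unimodular constant and polarising, we obtain the first claim. Next, $e=2\db w-p/2$ and, for $v\in H^k_0(\Omega,\C)$,
\[
(p,\partial v)_m=-\int x\,\db\bar v=0,\qquad(e,\db v)_m=\frac12(w,v)_k+\frac12\int x\,\partial\bar v=0.
\]
Hence $p\in\mathcal H$, $e\in\overline{\mathcal H}$, and $\|e\|_m^2=-\frac12(p,e)_m\le\frac\delta4\|p\|_m\|e\|_m$.
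\end{proof}

We return to any $n\ge2$. Since $X_m(\Omega)$ has codimension one, we can and do choose the origin so that $(p_i,f)_m=-\int x_if$ for \emph{all} $f\in H^m_0(\Omega)$. The distribution $\mu\doteq\nabla(-\Delta)^mw+x/n$, which is defined on the whole of $\R^n$, then satisfies
\begin{equation}\label{mu}
\langle\mu,\phi\rangle=(e,\phi)_m\qquad\forall\phi\in H^m_0(\Omega,\R^n).
\end{equation}
The letter $L$ stands for any of the infinitesimal rotations $x_a\partial_b-x_b\partial_a$, $a<b$. They commute with $\Delta$, so that $(-\Delta)^mLw=x_a\mu_b-x_b\mu_a$ and
\begin{equation}\label{rot}
(Lw,\phi)_m=(e_b,x_a\phi)_m-(e_a,x_b\phi)_m\qquad\forall\phi\in H^m_0(\Omega).
\end{equation}

\subsection{Thin parts of the domain}\label{sec:thin}

We say that a ball $B$ of radius $s$ is \emph{$A$-blocked} if
\[
\sum_{i=0}^ks^{i-k}\|\nabla^iv\|_{L^2(B)}\le A\|\nabla^kv\|_{L^2(B)}\qquad\forall v\in H^k_0(\Omega).
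\]
Let $U$ be either $\R^n$ or the exterior of a ball. For $x\in U$ we measure the thickness of $\Omega\cap U$ by the scale invariant quantity
\[
\Theta(x,r)\doteq r^{-\nu}\sup\Big\{\int_U\phi\,;\ \phi\in H^m_0(\Omega),\ \supp\phi\subset B_r(x),\ \|\phi\|_m\le1\Big\}.
\]
It equals a constant $c_0=c_0(n,m)>0$ whenever $B_r(x)\subset\Omega\cap U$. We denote by $\zeta_{x,r}\in\mathcal C_c^\infty(B_{2r}(x))$ a standard cut-off function, equal to $1$ on $B_r(x)$.

\begin{lemma}\label{gain}
There exists $\vartheta_0=\vartheta_0(n,m)>0$ such that, if $0<\vartheta\le\vartheta_0$ and $\Theta(x,4r)\le\vartheta$, then
\[
\Big|\int_Uv\cdot\nabla\zeta_{x,r}\Big|\le C\vartheta^{1+1/\nu}r^\nu\|v\|_k\qquad\forall v\in H^k_0(\Omega,\R^n).
\]
\end{lemma}
\begin{proof}
Suppose that a ball $B$ of radius $1$ is not $A_0$-blocked. By the Poincar\'e inequality there are $v\in H^k_0(\Omega)$ and a polynomial $q$ of degree at most $m$ with $\|v\|_{H^k(B)}=1$ and $\|v-q\|_{H^k(B)}\le C/A_0$. Let $\xi\ge0$ be a standard bump function in any ball $B'\subset B$ of half the radius. If $A_0=A_0(n,m)$ is large, then $\int\xi qv\ge c$, while $\|\xi qv\|_m\le C$. By scaling, if a ball of radius $s$ is not $A_0$-blocked, then each such $B'$ supports some $\phi\in H^m_0(\Omega)$ with $\|\phi\|_m\le1$ and $\int\phi\ge c_1s^\nu$.

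Put $s\doteq8r(\vartheta/c_1)^{1/\nu}$, so that $s\le r/4$ if $\vartheta_0$ is small. Every ball of radius $s$ centred in $\overline U\cap B_{3r}(x)$ contains a ball of radius $s/2$ lying in $U\cap B_{4r}(x)$. It is therefore $A_0$-blocked. Let $\chi$ be equal to $1$ on $U$, supported in the $s/2$-neighbourhood of $U$, with $|\nabla^j\chi|\le Cs^{-j}$. Covering $\supp(\chi\nabla\zeta_{x,r})$ by such balls with bounded overlap, we find $\|\chi\,v\cdot\nabla\zeta_{x,r}\|_m\le C(s/r)\|v\|_k$. It remains to insert this function into the definition of $\Theta(x,4r)$.
\end{proof}

\begin{lemma}\label{nondeg}
If $\operatorname{diam}\Omega=1$, then $c\le T\le C$ and $\Omega\subset B_C$.
\end{lemma}
\begin{proof}
The Poincar\'e inequality gives $T\le C$. Take $U=\R^n$ and $x^1,x^2\in\Omega$ with $|x^1-x^2|\ge1/2$, and put $\Theta(r)\doteq\min_i\Theta(x^i,r)$. For $r\le1/8$ choose $\phi_i\in H^m_0(\Omega)$, supported in $B_r(x^i)$, with $\|\phi_i\|_m\le2$ and $\int\phi_i=r^\nu\Theta(r)$. By \eqref{solve}, $\phi_1-\phi_2=\nabla\cdot v$ with $\|v\|_k\le C$, and
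\[
r^\nu\Theta(r)=\Big|\int v\cdot\nabla\zeta_{x^i,r}\Big|\qquad(i=1,2).
\]
For a fixed small $\vartheta<c_0$, Lemma \ref{gain} shows that $\Theta(4r)\le\vartheta$ implies $\Theta(r)\le\vartheta$. As $\Theta(r)=c_0$ for all sufficiently small $r$, we conclude that $\Theta(r)>\vartheta$ for all $r\le1/2$.

Now $\int x\,\phi_i=r^\nu\big(\Theta(r)x^i+O(r)\big)$. For a fixed small $r$ this gives
\[
c\le\Big|\int x(\phi_1-\phi_2)\Big|=\Big|\int v\Big|\le C\sqrt T.
\]
Finally, $|\int x\,\phi_1|\le2\|p\|_m\le C$, whence $|x^1|\le C$.
\end{proof}

We collect all errors in
\[
g\doteq\sum_{j=0}^m\Big(|\nabla^je|+\sum_L|\nabla^jLw|\Big),\qquad\eta\doteq\|g\|_{L^2(\R^n)}.
\]
If $c\le\operatorname{diam}\Omega\le C$, then Lemma \ref{nondeg} and \eqref{rot} with $\phi=Lw$ give $\|Lw\|_m\le C\|e\|_m$. Hence, by Lemmas \ref{defect} and \ref{fried},
\begin{equation}\label{eta}
\eta\le C\sqrt\delta\quad\text{if }n\ge3,\qquad\eta\le C\delta\quad\text{if }n=2.
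\end{equation}

\section{Domains with a small deficit}\label{sec:small}

\subsection{Convergence of the torsion function}

We write $t=\log|x|$, $D=x\cdot\nabla=\partial_t$, and
\[
\cL_1\doteq D\prod_{i=1}^m(D+n-2i),\qquad\cL_2\doteq\prod_{i=1}^m(D-2i),\qquad F\doteq\frac{(-1)^k}n|x|^{2k}.
\]
Iterating $|x|^2\Delta=D(D+n-2)+\sum_LL^2$, we obtain
\begin{equation}\label{polar}
(-1)^m|x|^{2m}\,x\cdot\mu=\cL_1\cL_2w-F+\sum_LA_LLw\qquad\text{in }\R^n\setminus\{0\},
\end{equation}
where the $A_L$ are differential operators of order at most $2m$ with polynomial coefficients. Let $W\doteq\kappa(1-|x|^2)^k$, with $\kappa>0$ such that $(-\Delta)^kW=1$. The torsion function of $\B$ is $w_\B\doteq W\chi_\B$, and $\mu=\nabla(-\Delta)^m(w-W)$.

We shall twice use the following remark. Let $\sigma\in H^{-m}_{\rm loc}$ depend only on $|x|>0$, or only on one Cartesian coordinate. Then, for $v\in H^k_{\rm loc}(\R^n)$,
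\begin{equation}\label{wall}
v\sigma=0\quad\Longrightarrow\quad v\text{ has zero trace on each level set of that variable contained in }\supp\sigma.
\end{equation}
Indeed, integrating $v$ against a test function of the remaining variables reduces this to one dimension. There $v$ is continuous, and one can divide by $v$ wherever $v\neq0$.

\begin{proposition}\label{qual}
Let $\operatorname{diam}\Omega_j=1$ and $\delta(\Omega_j)\to0$. Then a subsequence of the torsion functions $w_j$ converges in $H^m(\R^n)$ to the torsion function of a ball $B_b$, with $c\le b\le C$.
\end{proposition}
\begin{proof}
By Lemma \ref{nondeg} and \eqref{eta}, a subsequence converges, weakly in $H^k$ and strongly in $H^m$, to a radial function $u$ supported in $\overline{B_C}$ with $\int u\ge c$. As a function of $r=|x|>0$, $u$ is of class $\mathcal C^m$. Put $\sigma\doteq\cL_1\cL_2u-F$. If $v_j\in H^k_0(\Omega_j)$ and $v_j\rightharpoonup v$ in $H^k$, then $v_j\to v$ in $H^m$, and \eqref{mu}, \eqref{polar} give $v\sigma=0$. By \eqref{wall}, $v$ vanishes on the spheres contained in $\supp\sigma$. This applies in particular to $v=u$.

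No such sphere $\partial B_\rho$ separates two points where $u\ne0$. Otherwise, take test functions $\xi_1$ and $\xi_2$, supported respectively inside and outside the sphere, with $\int\xi_iu\neq0$. Apply \eqref{solve} to $\xi_1w_j/\int\xi_1w_j-\xi_2w_j/\int\xi_2w_j$. A weak limit of the solutions has flux $1$ through $\partial B_\rho$, although it vanishes there.

Thus $u$ vanishes outside a single component $(a,b)$ of $(0,\infty)\setminus\supp\sigma$. Here $b\le C$, since $\sigma=-F$ outside $\supp u$. On $(a,b)$ we have $\cL_1\cL_2u=F$. Moreover, $u$ has a zero of order at least $k$ at $b$, and also at $a$ if $a>0$. In the latter case we apply Rolle's theorem to each of the $2k-1$ factors $D-\lambda=r^{\lambda+1}\frac d{dr}r^{-\lambda}$ and find a zero of $F$ in $[a,b]$, which is absurd. Hence $a=0$.

Put $\beta\doteq k-n/2$. On $(0,b)$, $u$ is a combination of $r^{2k}$, $1$, and $r^{2i}$, $r^{2\beta-2i}$ for $1\le i\le m$, with an additional term $r^\lambda\log r$ for each exponent $\lambda$ listed twice. We claim that $u$ is smooth at the origin. If $\beta\le0$, this follows from $u\in H^k$. If a fixed ball around the origin lies in infinitely many $\Omega_j$, it follows from \eqref{mu}.

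In the remaining case, $\beta>0$ and there are points $y_j\notin\Omega_j$ with $y_j\to0$. All derivatives of $w_j$ of order less than $\beta$ vanish at $y_j$, so Morrey's embedding gives $u=O(r^\gamma)$ for every $\gamma<\beta$. Also, $r^\beta\log r\notin H^k(B_b)$. Therefore
\[
(D-2k)\prod_{i=1}^m\big(D-\max\{2i,2\beta-2i\}\big)u=0\qquad\text{on }(0,b).
\]
This equation has order $k$ and the Cauchy data at $b$ vanish. Hence $u=0$, a contradiction.

So $u$ is a polynomial of degree $k$ in $r^2$ on $(0,b)$, with a $k$-fold zero at $b$. That is, $u=\kappa(b^2-r^2)^k$. Finally, $b\ge c$ because $\int u\ge c$.
\end{proof}

From now on, $o(1)$ denotes quantities that tend to zero with $\delta$, uniformly in $\Omega$. After a dilation with ratio between $c$ and $C$, we may assume that
\begin{equation}\label{close}
\Omega\subset B_C,\qquad\|w\|_k\le C,\qquad\|w-w_\B\|_{H^m(\R^n)}=o(1).
\end{equation}
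Multiplying $w$ by a bump function, we also find $\phi_0\in H^m_0(\Omega)$, supported in $B_{1/2}$, with $\int\phi_0=1$ and $\|\phi_0\|_m\le C$.

\subsection{Local estimates near the sphere}

We start with a Caccioppoli inequality which requires nothing of the boundary.

\begin{lemma}\label{cacc}
Let $\Omega'$ and $O'\Subset O$ be bounded open sets and let $w'\in H^k_0(\Omega')$. Let $P\in\mathcal C^\infty(\overline O)$ be either identically zero or nowhere zero, and put $u=w'-P$. Assume that $|(\nabla u,\phi)_m|\le\eps\|\phi\|_m$ for all $\phi\in H^m_0(\Omega',\R^n)$ supported in $O$. Then
\[
\|u\|_{H^k(O')}\le C'\big(\eps+\|u\|_{H^m(O)}\big),
\]
where $C'$ depends only on $m,O,O'$ and a bound for $\|\nabla P/P\|_{\mathcal C^m}$. Here $\nabla P/P\doteq0$ if $P\equiv0$.
\end{lemma}
\begin{proof}
Let $\zeta\in\mathcal C^\infty_c(O)$ be a cut-off function equal to $1$ on $O'$. The field
\[
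\phi=\zeta^{2k}(\nabla w'-w'\nabla P/P)=\zeta^{2k}(\nabla u-u\nabla P/P)
\]
is admissible, and $\nabla^m\phi=\zeta^{2k}\nabla^ku+O\big(\zeta^k\sum_{i\le m}|\nabla^iu|\big)$. The claim follows from Young's inequality.
\end{proof}

Given $\theta\in\Sp$ and $r>0$, we use the variables $y=(x-\theta)/r$ and $\tau=y\cdot\theta$. We write $\widetilde\Omega$ for the rescaled set, $\widetilde w(y)\doteq r^{-k}w(x)$, and similarly $\widetilde W$ and $\widetilde w_\B$. As $r\to0$, $\widetilde W\to P_0\doteq\kappa(-2\tau)^k$ locally smoothly, and $\widetilde w_\B\to u_0\doteq P_0\chi_{\{\tau<0\}}$ in $H^k_{\rm loc}$. Define
\[
E(\theta,r)\doteq\|\widetilde w-\widetilde w_\B\|_{H^m(B_8)},\qquad G(\theta,r)\doteq r^{-n/2}\|g\|_{L^2(B_{8r}(\theta))}.
\]
With $\widetilde\mu\doteq\nabla(-\Delta)^m(\widetilde w-\widetilde W)$, \eqref{mu} gives
\begin{equation}\label{mutilde}
|\langle\widetilde\mu,\phi\rangle|\le R^{n/2}G(\theta,Rr)\|\phi\|_m\qquad\forall\phi\in H^m_0(\widetilde\Omega,\R^n)\text{ supported in }B_{8R}.
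\end{equation}
We locate the boundary by means of $z\doteq\cL_2w\in H^1_0(\Omega)$. Its model is $Z\doteq\cL_2W$, a nonzero multiple of $1-|x|^{2k}$ which solves $\cL_1Z=F$. We compare them on the boxes
\[
Q(\theta,r)\doteq\big\{x\,;\ -4r<\log|x|<-r,\ \big|x/|x|-\theta\big|<r\big\}\subset\B\cap B_{5r}(\theta).
\]

\begin{lemma}\label{regular}
There exist $\eps_0,r_0,A_1>0$, depending only on $n$ and $m$, with the following property. If $r\le r_0$ and $E(\theta,r)+G(\theta,r)\le\eps_0$, then, with $Q=Q(\theta,r)$:
\begin{itemize}
\item[(a)] $\int_{B_r(\theta)}|\nabla^kw|^2\le Cr^n$, and $B_r(\theta)$ is $A_1$-blocked;
\item[(b)] there is a radial solution $Z_Q$ of $\cL_1Z_Q=F$ such that $\|z-Z_Q\|_{L^2(Q)}\le Cr\|g\|_{L^2(Q)}$;
\item[(c)] $|Q\setminus\Omega|\le C\int_Qg^2$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By \eqref{mutilde} and Lemma \ref{cacc} with $P=0$, we have $\|\widetilde w\|_{H^k(B_1)}\le C$. This gives the first claim and $\|\widetilde\mu\|_{H^{-m}(B_1)}\le C$.

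Let $m'\doteq\max\{m,1\}$. The distribution $\nabla(-\Delta)^m(u_0-P_0)$ is a nonzero multiple of $\theta\,\partial_\tau^m\chi_{\{\tau>0\}}$. Its product with a nonzero polynomial of degree less than $m'$ does not vanish identically in $B_1$. Its distance from $\widetilde\mu$ in $H^{-k}(B_1)$ is small if $\eps_0$ and $r_0$ are small. Hence there are finitely many fixed fields $\xi_l\in\mathcal C_c^\infty(B_1,\R^n)$ such that
\begin{equation}\label{poly}
\|q\|_{L^2(B_1)}\le\sum_l|\langle\widetilde\mu,q\xi_l\rangle|\qquad\text{for all polynomials $q$ of degree less than }m'.
\end{equation}
Given $\phi\in H^{m'}_0(\widetilde\Omega)$, choose such a $q$ with $\|\phi-q\|_{H^{m'}(B_1)}\le C\|\nabla^{m'}\phi\|_{L^2(B_1)}$. Writing $q=\phi-(\phi-q)$ in \eqref{poly} and using \eqref{mutilde}, we get
\[
\|\phi\|_{H^{m'}(B_1)}\le C\eps_0\|\phi\|_{H^m(B_1)}+C\|\nabla^{m'}\phi\|_{L^2(B_1)}.
\]
The first term on the right can be absorbed. We apply the result to $v\in H^k_0(\widetilde\Omega)$ and, if $m\ge1$, also to $\nabla v$. This shows that the ball is blocked.

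(b) Apply Lemma \ref{cacc} with $P=\widetilde W$, $O=B_7\cap\{\tau<-\frac12\}$ and $O'=B_6\cap\{\tau<-\frac34\}$. It shows that $\psi\doteq w/W$ satisfies $\|\psi-1\|_{H^k}\le C\eps_0$ on the rescaled box.

For the rest of this step we use the coordinates $t'=t/r$ and $y'$, the projection of $x/(r|x|)$ onto $\theta^\perp$. They are uniformly smoothly equivalent to $y$, and they turn $Q$ into a cylinder $I\times B'$, where $I=(-4,-1)$. All norms and pairings refer to this cylinder. The operator $\widehat\cL\doteq r^k\cL_1$ is a monic polynomial of degree $k$ in $\partial_{t'}$ with bounded coefficients. Fix $\xi\in\mathcal C_c^\infty(B')$ with $\int\xi=1$, and put
\[
u\doteq(z-Z_Q)/r,\qquad\bar u(t')\doteq\int u\,\xi\,dy'.
\]
We choose the solution $Z_Q$ so that $\bar u\perp\ker\widehat\cL$ in $L^2(I)$. Then the equation $\widehat\cL^*f=\bar u$ has a solution $f\in H^k_0(I)$ with $\|f\|_{H^k}\le C\|\bar u\|_{L^2}$, whence $\|\bar u\|_{L^2}\le C\|\widehat\cL\bar u\|_{H^{-k}(I)}$. Since $Lz=\cL_2Lw$, we have $|\nabla_{y'}u|\le Cg$, and so $\|u-\bar u\|_{L^2}\le C\|g\|_{L^2}$.

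By \eqref{mu} and \eqref{polar}, there is a distribution $\Gamma$ with $\|\Gamma\|_{H^{-m}}\le C\|g\|_{L^2}$ such that $\widehat\cL u-\Gamma$ vanishes in $\Omega\cap Q$. Let $\phi=\xi(y')f(t')$ with $f\in\mathcal C_c^\infty(I)$. Since $\psi\phi\in H^k_0(\Omega\cap Q)$,
\[
\langle\widehat\cL u-\Gamma,\phi\rangle=\langle\widehat\cL u-\Gamma,(1-\psi)\phi\rangle.
\]
Moreover, $\|(1-\psi)\phi\|_{H^k}\le C\eps_0\|f\|_{H^k(I)}$. Indeed, $\|f^{(i)}\|_\infty\le C\|f\|_{H^k}$ for $i<k$, and the term containing $f^{(k)}$ is controlled by the trace inequality $\sup_{t'}\|1-\psi\|_{L^2(B')}\le C\|1-\psi\|_{H^1}$. Therefore
\[
\|\widehat\cL\bar u\|_{H^{-k}(I)}\le C\|g\|_{L^2}+C\eps_0\|u\|_{L^2}.
\]
For small $\eps_0$ these estimates give $\|u\|_{L^2}\le C\|g\|_{L^2}$, which is (b).

(c) By scaling and equivalence of norms, radial solutions $Y$ of $\cL_1Y=0$ satisfy
\begin{equation}\label{findim}
\sup_{|t|\le4r}\big(|Y|+r|DY|\big)\le Cr^{-n/2}\|Y\|_{L^2(Q(\theta,r)\cap Q(\theta,2r))}.
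\end{equation}
Since $\|z-Z\|_{L^2(Q)}\le Cr^{1+n/2}E(\theta,r)$, (b) and \eqref{findim} give $|Z_Q-Z|\le C\eps_0r$ on $Q$. Thus $|Z_Q|\ge cr$ on $Q$ if $\eps_0$ is small. As $z=0$ a.e.\ outside $\Omega$, (c) follows from (b).
\end{proof}

Let $\Lambda\doteq\{2^{-i}r_0\,;\ i=0,1,2,\dots\}$. We call a pair $(\theta,r)\in\Sp\times\Lambda$ \emph{regular} if $E(\theta,r)+G(\theta,r)\le\eps_0$, and \emph{bad} otherwise. Let $h$ be the largest radius of a bad pair, with $h=0$ if there is none. By \eqref{eta} and \eqref{close}, $h=o(1)$.

\subsection{An interior estimate}

Let $\B'\subset\B''$ be the balls centred at the origin with radii $\exp(-r_0)$ and $\exp(-r_0/2)$, and let $\mathcal P\doteq\operatorname{span}\{1,|x|^2,\dots,|x|^{2m}\}$.

\begin{lemma}\label{interior}
For small $\delta$ there exists $P\in W+\mathcal P$ such that $P=W+o(1)$ and $\|w-P\|_{H^m(\B'')}\le C\eta$.
\end{lemma}
\begin{proof}
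Let $P$ be the element of $W+\mathcal P$ closest to $w$ in $H^m(\B'')$, and let $\lambda$ be its distance from $w$. Then $P=W+o(1)$ by \eqref{close}, and $\mu=\nabla(-\Delta)^m(w-P)$. If the claim fails, there is a sequence of domains with $\delta_j\to0$ and $\lambda_j>j\eta_j$. The functions $u_j\doteq(w_j-P_j)/\lambda_j$ have norm $1$ and are orthogonal to $\mathcal P$ in $H^m(\B'')$. By Lemma \ref{cacc} they are bounded in $H^k_{\rm loc}(\B'')$.

We need compactness up to $\partial\B''$. Let $\bar u_j$ be the average of $u_j$ over all rotations. Since $Lu_j\to0$ in $H^m(\B'')$ for every $L$, also $u_j-\bar u_j\to0$ in $H^m(\B'')$. By Lemma \ref{regular}(b) with $r=r_0/2$, the distance of $\cL_2\bar u_j$ from a fixed finite-dimensional space tends to zero in $L^2(\{-2r_0<t<-r_0/2\})$. As $\cL_2$ is an ordinary differential operator of order $m$, the sequence $\bar u_j$ is precompact in $H^m$ of this annulus.

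Hence a subsequence of $u_j$ converges in $H^m(\B'')$ to a radial function $u\perp\mathcal P$ of norm $1$. For $\phi\in\mathcal C_c^\infty(\B'',\R^n)$, the fields $\phi w_j/W\in H^m_0(\Omega_j,\R^n)$ converge to $\phi$ in $H^m$. Inserting them into \eqref{mu} and dividing by $\lambda_j$, we get $(\nabla u,\phi)_m=0$. So $\Delta^mu$ is constant and $u\in\mathcal P$, a contradiction.
\end{proof}

A last dilation, with ratio $1+o(1)$, makes $P(0)=W(0)$. It preserves \eqref{close} and changes $\eta$ by a factor $1+o(1)$. From now on all notation refers to this normalisation. Since $\cL_2$ annihilates $|x|^2,\dots,|x|^{2m}$, we have $\cL_2P=Z$, and therefore
\begin{equation}\label{int}
\|w-P\|_{H^m(\B')}+\|z-Z\|_{L^2(\B')}\le C\eta,\qquad|\B'\setminus\Omega|\le C\eta^2.
\end{equation}
For $(\theta,\ell)\in\Sp\times\Lambda$ define
\[
\cW(\theta,\ell)\doteq\eta+\sum_{r\in\Lambda,\ r\ge\ell}r\,G(\theta,r).
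\]
Assume that $(\theta,r)$ is regular for all $r\in\Lambda$ with $r\ge\ell$. Apply \eqref{findim} and Lemma \ref{regular}(b) to the differences $Z_{Q(\theta,r)}-Z_{Q(\theta,2r)}$, and use \eqref{int} for $Z_{Q(\theta,r_0)}-Z$. Summing, we obtain on $Q=Q(\theta,\ell)$
\begin{equation}\label{chain}
|Z_Q-Z|\le C\,\cW(\theta,\ell),\qquad|D(Z_Q-Z)|\le C\Big(\eta+\sum_{r\in\Lambda,\ r\ge\ell}G(\theta,r)\Big).
\end{equation}

\subsection{The size of bad pairs}

Let $U=\{|x|>\rho\}$ with $\frac12\le\rho\le2$. For $x\in U$ we measure the flux that can cross $\partial U$ near $x$ by the scale invariant quantity
\[
\Phi(x,r)\doteq r^{-\nu}\sup\Big\{\int_{\partial U\cap B_{2r}(x)}|v|\,;\ v\in H^k_0(\Omega,\R^n),\ \|v\|_k\le1\Big\}.
\]

\begin{lemma}\label{leak}
There exist $\vartheta_1>0$ and $M\ge1$, depending only on $n$ and $m$, such that:
\begin{itemize}
\item[(a)] if $\Phi(x,r)\le\vartheta_1$ for all $r\ge r_*>0$, then $\Theta(x,r_*)\le c_0/2$;
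\item[(b)] $\Phi(x,r)\le\vartheta_1$ if $r\ge Mr_0$. The same holds for $r<Mr_0$ provided that, with $s\in\Lambda$ determined by $Ms\le r<2Ms$, we have $|\rho-1|\le s/8$ and all pairs $(\theta,s)$ with $|\theta-x|\le3r$ are regular.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\phi$ be admissible for $\Theta(x,r)$. By \eqref{solve}, $\phi-(\int\phi)\phi_0=\nabla\cdot v$ with $\|v\|_k\le C$. Since $\phi_0=0$ on $U$,
\[
\int_U\phi=\int_U\zeta_{x,r}\nabla\cdot v\le\Big|\int_Uv\cdot\nabla\zeta_{x,r}\Big|+Cr^\nu\Phi(x,r).
\]
By Lemma \ref{gain}, $\Theta(x,4r)\le\vartheta$ implies $\Theta(x,r)\le C\vartheta^{1+1/\nu}+C\vartheta_1\le\vartheta$ for $r\ge r_*$, if we fix first $\vartheta\le c_0/2$ and then $\vartheta_1$ small enough. Since $\Theta(x,r)\to0$ as $r\to\infty$, the claim follows by descending induction.

(b) The trace inequality gives $\Phi(x,r)\le Cr^{-\nu}$, which settles the case $r\ge Mr_0$ for large $M$. In the other case we cover $\partial U\cap B_{2r}(x)$ by balls $B_{s/2}(\theta)$ whose doubles are $A_1$-blocked and have bounded overlap. The trace inequality on each of them gives $\int_{\partial U\cap B_{2r}(x)}|v|^2\le Cs^{2k-1}\|v\|_k^2$. Hence $\Phi(x,r)\le C(s/r)^{m+1/2}\le CM^{-1/2}$.
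\end{proof}

A bad pair $(\theta,\ell)$ is called \emph{maximal} if there is no bad pair $(\theta',s)$ with $s>\ell$ and $|\theta'-\theta|\le8Ms$.

\begin{proposition}\label{badsize}
If $\delta$ is small, every maximal bad pair satisfies $\ell\le C\,\cW(\theta,\ell)$.
\end{proposition}
\begin{proof}
Otherwise there is a sequence of domains with $\delta\to0$ and of maximal bad pairs with $\cW(\theta,\ell)/\ell\to0$. We omit the index and pass freely to subsequences. We have $\ell\le h\to0$, and $G(\theta,R\ell)\to0$ for $R=1,2,4,\dots$ We rotate so that $\theta$ is the last coordinate vector, and we rescale at $(\theta,\ell)$.

The pairs $(\theta,R\ell)$ with $R=2,4,\dots$ are regular. So $\widetilde w$ is bounded in $H^m_{\rm loc}(\R^n)$ and, by Lemma \ref{cacc}, in $H^k_{\rm loc}(\R^n)$. Let $u$ be its limit, weak in $H^k_{\rm loc}$ and strong in $H^m_{\rm loc}$, and put $\mu_*\doteq\nabla(-\Delta)^m(u-P_0)$. By \eqref{mutilde},
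\begin{equation}\label{annih}
v\mu_*=0\quad\text{whenever $v$ is a strong $H^m_{\rm loc}$-limit of functions in }H^m_0(\widetilde\Omega).
\end{equation}
Passing to the limit in \eqref{poly} for the pair $(\theta,2\ell)$, we see that $q\mu_*\ne0$ for each nonzero polynomial $q$ of degree less than $\max\{m,1\}$. In particular, $\mu_*\neq0$. We show in three steps that $u=u_0$. Then $E(\theta,\ell)+G(\theta,\ell)\to0$, which is a contradiction.

\underline{Step 1: $u$ depends only on $\tau$.} For $a<n$, the function $(1+\ell\tau)\partial_a\widetilde w-\ell y_a\partial_\tau\widetilde w\in H^m_0(\widetilde\Omega)$ equals $\pm\ell^{-m}Lw$ for one of the rotations $L$. Its derivatives of order $m$ therefore tend to zero in $L^2_{\rm loc}$. So it converges strongly in $H^m_{\rm loc}$, and its limit $\partial_au$ is a polynomial of degree less than $m$ (zero, if $m=0$). By \eqref{annih} this polynomial vanishes. Thus $u=u(\tau)\in\mathcal C^m(\R)$ and $\mu_*=\sigma(\tau)\theta$, with $\sigma\ne0$ and $u\sigma=0$. Outside $\supp\sigma$, and in particular where $u\neq0$, the function $u$ is locally a polynomial.

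\underline{Step 2: if $\tau_1\in\supp\sigma$, then $u=0$ on $(\tau_1,\infty)$.} Suppose instead that $u$ has no zero in some interval $[\tau_2-b,\tau_2+b]\subset(\tau_1,\infty)$. Take $\rho=1+\ell\tau_1$ and $x=(1+\ell\tau_2)\theta$. For $\xi\in\mathcal C_c^\infty(B_b(\tau_2\theta))$, the functions $\xi\widetilde w/u\in H^m_0(\widetilde\Omega)$ converge to $\xi$ in $H^m$. Hence
\begin{equation}\label{thick}
\liminf\Theta(x,b\ell)\ge c_0.
\end{equation}
Fix $R>16M(1+|\tau_1|+|\tau_2|+b)$. For $r\ge R\ell$, Lemma \ref{leak}(b) gives $\Phi(x,r)\le\vartheta_1$. Indeed, $|\rho-1|\le s/8$, and the pairs $(\theta',s)$ involved satisfy $s>\ell$ and $|\theta'-\theta|\le4r<8Ms$, so they are regular by maximality.

For $b\ell\le r\le R\ell$ we use that $B_{2\ell}(\theta)$ is $A_1$-blocked. Consequently, rescaled fields with $\|v\|_k\le1$ are bounded in $H^k_{\rm loc}$. By \eqref{annih} and \eqref{wall}, their weak limits vanish on the hyperplane $\{\tau=\tau_1\}$. The rescaled spheres $\partial U$ converge locally smoothly to this hyperplane. By compactness of the trace, $\Phi(x,r)\to0$ uniformly in this range of $r$. Now Lemma \ref{leak}(a) contradicts \eqref{thick}.

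\underline{Step 3: $u=u_0$.} In the variable $y$ we have $z/\ell\to u^{(m)}$ and $Z/\ell\to P_0^{(m)}$ in $L^2_{\rm loc}$. Lemma \ref{regular}(b) and \eqref{chain}, applied on $Q(\theta,2\ell)$, give $u^{(m)}=P_0^{(m)}$ on $(-8,-2)$. By Step 2, $\tau_0\doteq\min\supp\sigma$ exists, $\tau_0\ge-2$, and $u=0$ on $(\tau_0,\infty)$. On $(-\infty,\tau_0)$ the function $u$ is a polynomial, so that $u^{(m)}=P_0^{(m)}$ there. Since $P_0^{(m)}$ is a nonzero multiple of $\tau$ and $u\in\mathcal C^m(\R)$, we get $\tau_0=0$ and $u=u_0$.
\end{proof}

\subsection{Proof of the stability estimates and of the equality case}\label{sec:proof}

Let $\mathcal E$ be the union of the balls $B_{6Ms}(\theta)$ over all bad pairs $(\theta,s)$. We claim that
\begin{equation}\label{inout}
\Omega\setminus\overline\B\subset\mathcal E,\qquad|\B\setminus(\Omega\cup\mathcal E)|\le C\eta^2,\qquad|\mathcal E|\le C\eta.
\end{equation}

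If $|x|>1$ and $x\notin\mathcal E$, then Lemma \ref{leak} with $\rho=1$ gives $\Theta(x,r)\le c_0/2$ for all $r>0$. Hence $x\notin\Omega$, which is the first claim.

For each $s\in\Lambda$ fix a maximal $s/2$-separated subset of $\Sp$. We call the corresponding boxes $Q(\theta,s)$ \emph{Whitney boxes}. They have bounded overlap and cover $\B\setminus\B'$. Those belonging to bad pairs lie in $\mathcal E$. So the second claim follows from Lemma \ref{regular}(c) and \eqref{int}.

Finally, let $x=|x|\omega\in\mathcal E$ with $\omega\in\Sp$. Passing repeatedly from a non-maximal bad pair to a larger one, we reach a maximal bad pair $(\theta,\ell)$ with $|x-\theta|\le22M\ell$. Then $|\omega-\theta|\le44M\ell$, and Proposition \ref{badsize} gives
\[
\big||x|-1\big|\le C\,\cW^*(\omega),\qquad\text{where}\quad\cW^*(\omega)\doteq\eta+\sum_{r\in\Lambda}r^{1-n/2}\|g\|_{L^2(B_{52Mr}(\omega))}.
\]
By Fubini's theorem, the term of index $r$ has norm at most $Cr^{1/2}\eta$ in $L^2(\Sp)$. Hence $|\mathcal E|\le C\int_\Sp\cW^*\le C\eta$, and \eqref{inout} is proved.

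It follows from \eqref{inout} that $|\Omega\triangle\B|\le C\eta$, $\Omega\subset B_{1+6Mh}$ and $|B_{1-6Mh}\setminus\Omega|\le C\eta^2$. Therefore
\begin{equation}\label{AD}
\mathcal A(\Omega)\le C\eta,\qquad\mathcal D(\Omega)\le C\big(h+\eta^{2/n}\big).
\end{equation}
A bad pair of radius $h$ is maximal. If $n\ge3$ and $h>0$, Proposition \ref{badsize} thus gives
\[
h\le C\eta\sum_{r\in\Lambda,\ r\ge h}r^{1-n/2}\le C\eta\,h^{1-n/2},
\]
that is, $h\le C\eta^{2/n}$. In view of \eqref{eta}, this proves \eqref{stab} for $n\ge3$. For $n=2$, \eqref{stab} follows from \eqref{eta}, \eqref{AD} and Proposition \ref{plane} below.

If $\delta=0$, then $\eta=0$, and Proposition \ref{qual} for a constant sequence gives $w=w_\B$. So there are no bad pairs, and $\Omega\subset\B$. Each $\phi\in\mathcal C_c^\infty(\B)$ equals $(\phi/W)w\in H^k_0(\Omega)$, whence $H^k_0(\Omega)=H^k_0(\B)$. Conversely, this identity implies $X_m(\Omega)=X_m(\B)$ by density, so $C_B^{(m)}(\Omega)=n$ by \eqref{GGS}. It also implies $\overline\Omega=\overline\B$, which for a Lipschitz domain means $\Omega=\B$.\qed

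\section{The Hausdorff estimate in the plane}\label{sec:plane}

For $n=2$ the previous computation only gives $h\le C\delta\log(1/h)$. We improve it by means of Lemma \ref{fried} and a holomorphic weight.

\begin{proposition}\label{plane}
If $n=2$ and $\delta$ is small, then $h\le C\delta$.
\end{proposition}
\begin{proof}
We may assume that $h>\delta>0$ and that $(1,h)$ is a bad pair, where $1\in\C$. Put $h'=6Mh$, so that $\Omega\subset B_{1+h'}$. Fix $r\in[2h',1]$ and $\gamma\in(0,\frac14)$; the constants below depend on neither. On $B_{1+h'}$ define
\[
d(x)\doteq1+h'-|x|,\qquad\varrho(x)\doteq|1+r-x|,\qquad f(x)\doteq(1+r-x)^{-\gamma}.
\]
Then $d\le\varrho$, and $\varrho$ is comparable to $r+|x-1|$. Moreover, $|\arg f|\le\gamma\pi/2$ and $|\nabla^jf^{\pm1}|\le C\gamma|f|^{\pm1}\varrho^{-j}$ for $1\le j\le k+1$. Recall Hardy's inequality in a disc: $\|d^{i-j}\nabla^i\phi\|_{L^2}\le C\|\phi\|_j$ for $\phi\in H^j_0(\Omega)$ and $i\le j\le k$. Together with Leibniz' rule it shows, for small $\gamma$ and $\phi,\psi\in H^m_0(\Omega,\C)$, that $\|f\phi\|_m$, $\|f\nabla^m\phi\|_{L^2}$ and $\sum_{i\le m}\|f\nabla^i\phi\|_{L^2}$ are comparable, and that
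\begin{equation}\label{comm}
|(f\phi,\psi)_m-(\phi,\bar f\psi)_m|\le C\gamma\|f\phi\|_m\|\psi\|_m,\qquad\|(f-\bar f)\phi\|_m\le C\gamma\|f\phi\|_m.
\end{equation}
The same holds with $f$ and $\bar f$ exchanged.

We estimate $X\doteq\|fe\|_m$. Testing \eqref{rot} with $|f|^2Lw$ gives $\|fg\|_{L^2}\le CX$. By Lemma \ref{regular}(a) and \eqref{close},
\begin{equation}\label{energy}
\int_{B_s(\omega)}|\nabla^kw|^2\le Cs^2\qquad\forall\omega\in\Sp,\ s\ge h.
\end{equation}
Hence $\|f\nabla^kw\|_{L^2}\le C$ and $\|fp\|_m\le C(1+X)$.

\underline{Step 1: reduction to a commutator.} Let $b$ be the orthogonal projection of $\bar fe$ onto $\overline{\mathcal H}$. Since $(e,f\db v)_m=(e,\db(fv))_m=0$, the component of $\bar fe$ in $\db H^k_0$ has norm at most $C\gamma X$. Its component orthogonal to $X_m$ has norm at most $\|\phi_0\|_m|\int\bar fe|\le C\delta$. Thus
\[
\|fe-b\|_m\le C(\gamma X+\delta),\qquad\|b\|_m\le CX.
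\]
Let $J$ be the norm of the component of $fp$ in $\partial H^k_0$. As $fe=2\db(fw)-fp/2$, Lemma \ref{fried} gives
\[
|(fe,b)_m|=\tfrac12|(fp,b)_m|\le(\delta\|fp\|_m+J)\|b\|_m.
\]
Writing $X^2=(fe,b)_m+(fe,fe-b)_m$, we conclude that
\begin{equation}\label{X}
X\le C\delta+C(\gamma+\delta)X+CJ.
\end{equation}
Let $v\in H^k_0(\Omega,\C)$ with $\|\partial v\|_m=1$, that is, $\|v\|_k=2$. We have $(p,\bar f\partial v)_m=0$ and $p=4\db w-2e$. Using \eqref{comm} for $e$, and the identity $(\phi,\psi)_m=4^m\int\db^m\phi\,\partial^m\bar\psi$ for $\db w$, we find
\[
(fp,\partial v)_m=4^k\int\db^kw\,\db V+O(\gamma X),\qquad V\doteq f\partial^m\bar v-\partial^m(f\bar v).
\]
The top order derivatives of $v$ cancel in $V$. Thus $V\in H^2_0(\Omega,\C)$ and, by Hardy's inequality,
\[
N\doteq\varrho^{1+\gamma}\sum_{i=0}^2d^{i-2}|\nabla^iV|\qquad\text{satisfies}\qquad\|N\|_{L^2}\le C\gamma.
\]

\underline{Step 2: estimate of $\int\db^kw\,\db V$.} We split $V=V_0+V_1+\sum_QV_Q$ by a partition of unity whose $i$-th derivatives are $O(d^{-i})$. Here $V_0$ is supported in $\B'$, $V_1$ in the layer $\{d\le Ch\}$, and $V_Q$ in a Whitney box $Q=Q(\omega,s)$ with $s>h$.

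Since $\db^{k+1}P=0$, the contribution of $V_0$ is $-\int\db^m(w-P)\,\db^2V_0=O(\delta)$, by \eqref{int}. By \eqref{energy}, the contribution of $V_1$ is at most
\[
Ch\Big(\int_{\{d\le Ch\}}\varrho^{-2-2\gamma}|\nabla^kw|^2\Big)^{1/2}\le Ch^{3/2}r^{-1/2-\gamma}.
\]
For the boxes we use $2\bar x\db=D+iL$ and $(D-2k)DZ=0$. They give
\[
(2\bar x)^{k+1}\db^{k+1}w=\prod_{j=0}^k(D+iL-2j)w=(D-2k)D(z-Z)+ALw,
\]
where $A$ is a differential operator of order $k$. On $Q$, $d$ is comparable to $s$, and $\varrho$ to a constant $\varrho_Q\ge cs$. By Lemma \ref{regular}(b) and \eqref{chain}, the contribution of $V_Q$ is at most
\begin{multline*}
C\|z-Z_Q\|_{L^2(Q)}\|V_Q\|_{H^2}+C\big(\|D(Z_Q-Z)\|_{L^2(Q)}+\|g\|_{L^2(Q)}\big)\|V_Q\|_{H^1}\\
\le Cs^2\varrho_Q^{-1-\gamma}\Big(\eta+\sum_{j\ge0}G(\omega,2^js)\Big)\|N\|_{L^2(Q)}.
\end{multline*}
We have $\sum_Qs^4\varrho_Q^{-2-2\gamma}\le C$. Also, $\varrho(y)\le C2^j\varrho_Q$ for $y\in\Omega\cap B_{2^{j+3}s}(\omega)$. Hence, for each $j$,
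\[
\sum_Qs^4\varrho_Q^{-2-2\gamma}G(\omega,2^js)^2\le C4^{-j}\int g(y)^2\int_{\{\varrho\ge c2^{-j}\varrho(y)\}}\varrho^{-2-2\gamma}\,dx\,dy\le\frac C\gamma\,4^{-j(1-\gamma)}X^2.
\]
By the Cauchy-Schwarz inequality and $\|N\|_{L^2}\le C\gamma$, the boxes contribute at most $C\delta+C\sqrt\gamma X$ in total. Thus
\[
J\le C\delta+C\sqrt\gamma X+Ch^{3/2}r^{-1/2-\gamma}.
\]

\underline{Step 3: conclusion.} We fix $\gamma$ small and absorb the multiples of $X$ in \eqref{X}. This yields
\[
rG(1,r)=\|g\|_{L^2(B_{8r}(1))}\le Cr^\gamma X\le C\delta r^\gamma+Ch\sqrt{h/r}\qquad(2h'\le r\le1).
\]
In addition, $rG(1,r)\le\eta\le C\delta$ for every $r$. By Proposition \ref{badsize},
\[
h\le C\,\cW(1,h)\le C\delta+C\sum_{j\ge0}\min\{\delta,2^{-j/2}h\}\le C\delta\Big(1+\log\frac h\delta\Big).
\]
Therefore $h/\delta\le C$.
\end{proof}

\section{Perturbed balls and optimality of the exponents}\label{sec:sharp}

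We complete the proof of Theorem \ref{main} with two families of smooth domains. For $f\in X_m(\B)$, let $u_f\in H^k_0(\B,\R^n)$ be the solution of $\nabla\cdot u=f$ of least norm. We use the following facts from \cite[Proposition 3.2 and Section 4]{GGS}. The quadratic form $f\mapsto\|u_f\|_k^2$, which is represented by the inverse of the Schur complement, is diagonalised by an orthogonal basis of $X_m(\B)$. Its eigenvalues are $1$ and $2+(n-2)/j$, $j\ge1$. If $n\ge3$, the eigenspace of the largest eigenvalue $n$ is spanned by the functions $(1-|x|^2)^mx_i$, and for these $u_f$ is a polynomial. Writing $f=f'+f''$, with $f'$ the projection onto this eigenspace, we thus have
\begin{equation}\label{gap}
\|u_f\|_k^2-n\|f\|_m^2\le-\tfrac12\|f''\|_m^2\qquad(n\ge3).
\end{equation}

Let $\psi$ be smooth and small in $\mathcal C^1(\overline\B)$. Put $\Psi(x)\doteq(1+\psi(x))x$ and $\Omega\doteq\Psi(\B)$. The Piola transforms
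\[
v^\sharp\doteq\Big(\frac{\nabla\Psi\,v}{\det\nabla\Psi}\Big)\circ\Psi^{-1},\qquad f^\sharp\doteq\Big(\frac f{\det\nabla\Psi}\Big)\circ\Psi^{-1}
\]
map $H^k_0(\B,\R^n)$ and $X_m(\B)$ onto the corresponding spaces on $\Omega$, and $\nabla\cdot v^\sharp=(\nabla\cdot v)^\sharp$. Hence
\[
\delta(\Omega)\le\sup_{f\ne0}\frac{\mathcal Q(f)}{\|f^\sharp\|_m^2},\qquad\mathcal Q(f)\doteq\|u_f^\sharp\|_k^2-n\|f^\sharp\|_m^2.
\]

\subsection{Domains with the symmetries of a cube}

Let $\psi=\eps\sum_ix_i^4$. As $\sum_ix_i^4$ is not the restriction to $\Sp$ of an affine function, both $\mathcal A(\Omega)$ and $\mathcal D(\Omega)$ are comparable to $|\eps|$. After changing variables to $\B$, the coefficients of $\mathcal Q$ are smooth in $\eps$. So $\mathcal Q=\mathcal Q_0+\eps\mathcal Q_1+O(\eps^2)$ as bounded quadratic forms on $X_m(\B)$, with $\mathcal Q_0\le0$. This gives $\delta(\Omega)\le C|\eps|$, and both exponents are optimal for $n=2$.

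Let $n\ge3$. The form $\mathcal Q_1$ is invariant under permutations and sign changes of the coordinates. Therefore $\mathcal Q_1(f')=a\|f'\|_m^2$ for some $a\in\R$. We choose the sign of $\eps$ so that $\eps a\le0$. By \eqref{gap},
\[
\mathcal Q(f)\le-\tfrac12\|f''\|_m^2+C|\eps|\,\|f''\|_m\|f\|_m+C\eps^2\|f\|_m^2\le C\eps^2\|f\|_m^2.
\]
Thus $\delta(\Omega)\le C\mathcal A(\Omega)^2$ along this family.

\subsection{Balls with a small bump}

Let $n\ge3$, fix $\theta\in\Sp$ and $\xi\in\mathcal C_c^\infty(\B)$ with $\xi(0)=1$, and take $\psi(x)=\lambda s\,\xi((x-\theta)/s)$ with $\lambda,s>0$ small. Then $\mathcal D(\Omega)$ is comparable to $\lambda s$. The map $\Psi-\mathrm{id}$ is supported in $B_s(\theta)$ and its $j$-th derivatives are $O(\lambda s^{1-j})$. By the chain rule,
\[
\big|\|v^\sharp\|_k^2-\|v\|_k^2\big|\le C\lambda\sum_{j=0}^ks^{2(j-k)}\int_{B_s(\theta)}|\nabla^jv|^2\le C\lambda\int_{B_s(\theta)}|\nabla^kv|^2.
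\]
The last step uses that $v\in H^k_0(\B,\R^n)$ vanishes on half of $B_s(\theta)$. The same estimate holds for $f^\sharp$, with $m$ in place of $k$. The derivatives of $f'$ and $u_{f'}$ are bounded in $\B$ by $C\|f'\|_m$. Hence \eqref{gap} gives
\[
\mathcal Q(f)\le-\tfrac12\|f''\|_m^2+C\lambda\big(s^n\|f'\|_m^2+\|f''\|_m^2\big).
\]
We fix $\lambda$ small and let $s\to0$. Then $\delta(\Omega)\le Cs^n\le C\mathcal D(\Omega)^n$, and the proof of Theorem \ref{main} is complete.\qed

\begin{problem}
Unlike the constant in \eqref{Wh}, the constant in \eqref{stab} comes from compactness arguments and is not explicit. Can it be chosen independently of the order $m$?
\end{problem}

\end{document}
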